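\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}

\numberwithin{equation}{section}

\begin{document}

\title{On the edge inducibility of paths of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang, Zhao and Lu showed that a graph with $m$ edges has at most $m^t/(2(t-1)^{t-1})$ induced paths on $2t$ vertices. Unbalanced blow-ups give about $(m/t)^t$ such paths, which leaves a gap of order $t$. We determine the maximum up to an absolute constant factor: for every $t \geq 2$ it lies between $(4/3-o(1))(m/t)^t$ and $6(m/t)^t$. Our estimates improve the known upper bounds for every $t \geq 3$. The exact constant remains open.
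\end{abstract}

\maketitle

\section{Introduction}

How many induced copies of a fixed graph $H$ can a large graph contain? When the host graph has a prescribed number of vertices, this is the inducibility problem of Pippenger and Golumbic~\cite{PG}. Paths and cycles are among its most studied instances. The upper bound for cycles given in~\cite{PG} was improved by Hefetz and Tyomkyn~\cite{HT} and by Kr\'al', Norin and Volec~\cite{KNV}, and the problem was recently solved for all sufficiently long cycles~\cite{Long1} (see also~\cite{Long2}).

One may instead prescribe the number of edges of the host graph. For copies which need not be induced, this question goes back to the Kruskal--Katona theorem and to the work of Alon~\cite{Al}. Its induced version, the \emph{edge inducibility} problem, was introduced by Wang, Zhao and Lu~\cite{WZL} and by Chao, Cohen Antonir, Li and Yu~\cite{CCLY}. Let $\rho(H,m)$ be the largest number of vertex sets inducing a copy of $H$ in a graph with $m$ edges, and let $P_k$ be the path on $k$ vertices. Both papers consider paths of even order. It was shown in~\cite{WZL} that
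\begin{equation} \label{eq:old}
\rho(P_{2t},m) \leq \frac{m^t}{2(t-1)^{t-1}}
\end{equation}
for every $t \geq 2$. By~\cite{CCLY} this is asymptotically tight for $t=2$, while for $t=3$ one has, in our normalisation,
\begin{equation} \label{eq:oldsix}
(5/93 - o(1))m^3 \leq \rho(P_6,m) \leq (1/9+o(1))m^3.
\end{equation}
Here and below, asymptotic notation refers to $m \to \infty$ with $t$ fixed.

For large $t$ the right hand side of~\eqref{eq:old} is roughly $(et/2)(m/t)^t$. In the other direction, blow-ups whose classes have widely different sizes, of the kind used in~\cite{CCLY}, give $(1-o(1))(m/t)^t$ induced paths. The two bounds differ by a factor linear in the length of the path, so the following question has been left open.

\begin{problem} \label{prob:order}
Determine $\rho(P_{2t},m)$, for large $m$, up to a factor which does not depend on $t$.
\end{problem}

When the number of vertices is prescribed, such a linear factor is really there. A balanced blow-up of $C_{k+1}$ contains about $k/e$ times as many induced copies of $P_k$ as a balanced blow-up of $P_k$, because any of its $k+1$ classes may be omitted. We solve Problem~\ref{prob:order} by showing that, for paths of even order, no comparable gain is possible when the number of edges is prescribed. Put
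$$
\theta_0 = 1, \qquad \theta_j = \frac{j^j}{(2j-1)^{j-1/2}} \quad (j \geq 1), \qquad S_t = \sum_{\substack{0 \leq j \leq t-1 \\ j \text{ even}}} \theta_j .
$$
We will see that $S_t < 2.2$ for every $t$.

\begin{theorem} \label{thm:main}
For all integers $t \geq 2$ and $m \geq 1$ we have
$$
\rho(P_{2t},m) \leq \frac{S_t}{t} \cdot \frac{m^t}{(t-1)^{t-1}} < 6 \left(\frac{m}{t}\right)^t.
$$
Moreover, $\rho(P_{2t},m) \geq (4/3-o(1))(m/t)^t$ for every $t \geq 2$.
\end{theorem}

Since $S_2=1$, the upper bound is asymptotically tight for $t=2$. Since $S_4<2$ and $S_t<2.2$, it is stronger than~\eqref{eq:old} for every $t \geq 4$. For $t=3$ a variant of the argument gives a small improvement of~\eqref{eq:oldsix}.

\begin{theorem} \label{thm:six}
For every $m \geq 1$ we have $\rho(P_6,m) \leq 0.11 m^3$.
\end{theorem}

We do not determine the leading constant for any $t \geq 3$. In particular, we do not know whether $4/3$ is the correct constant in the limit $t \to \infty$.

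Several ingredients of the proof come from earlier work. Counting induced paths by means of disjoint sets of candidates is due to Pippenger and Golumbic~\cite{PG}, and Hefetz and Tyomkyn~\cite{HT} combined it with the choice of a vertex of minimum degree. Entropy was used to count subgraphs in terms of the number of edges by Friedgut and Kahn~\cite{FK}, and for induced paths in~\cite{WZL}. The new step is Lemma~\ref{lem:arm}. It yields a bound on the number of paths through a vertex of minimum degree which decays exponentially in the distance from that vertex to a specified end of the path. Summing over all its positions then costs a constant factor rather than a factor of order $t$.

\medskip

Section~\ref{sec:prelim} contains the counting tools and the construction for the lower bound. In Section~\ref{sec:arms} we study induced paths which start at a vertex of minimum degree. The upper bounds are proved in Section~\ref{sec:main}, apart from two numerical estimates which are checked in the appendix.

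\section{Preliminaries} \label{sec:prelim}

All graphs are finite and simple. For a vertex $u$ of a graph $G$, we write $N(u)$ for its neighbourhood and $d(u)$ for its degree, and we put $N[u] = N(u) \cup \{u\}$. The subgraph induced by a set $W$ is denoted by $G[W]$. Throughout, $t \geq 2$ is an integer, $D(G)$ is the number of induced copies of $P_{2t}$ in $G$, and $D(G,v)$ is the number of those which contain the vertex $v$.

An expression of the form $(x/r)^r$ is understood to be $1$ when $r=0$. By the AM--GM inequality, for non-negative reals $x,y$ and non-negative integers $j,r$ we have
\begin{equation} \label{eq:amgm}
\left(\frac{x}{j}\right)^j \left(\frac{y}{r}\right)^r \leq \left(\frac{x+y}{j+r}\right)^{j+r}.
\end{equation}

From now on $H(X)$ denotes the entropy of a finitely valued random variable $X$, and logarithms are natural. We use three standard facts (see, e.g.,~\cite{CT}): the chain rule; the equality $H(X) = \log |A|$ for $X$ uniform on $A$; and the inequality $H(X \mid Z) \leq \E \log |A(Z)|$, valid whenever $X$ always lies in a set $A(Z)$ determined by $Z$.

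Our first lemma is the exclusion principle of~\cite{PG}, a form of which is stated explicitly in~\cite{HT}. We include the short proof.

\begin{lemma}[\cite{PG, HT}] \label{lem:excl}
Let $\Ss$ be a family of sequences of length $r$ with terms in a set of size $q$. For a sequence $\sigma$, let $C(\sigma)$ be the set of all $x$ such that $(\sigma,x)$ is an initial segment of a member of $\Ss$. Suppose that, for every $(x_1, \ldots, x_r) \in \Ss$, the sets $C(x_1, \ldots, x_{s-1})$, $1 \leq s \leq r$, are pairwise disjoint. Then $|\Ss| \leq (q/r)^r$.
\end{lemma}

\begin{proof}
We may assume that $r \geq 1$ and $\Ss \neq \emptyset$. Generate a member of $\Ss$ term by term, each time extending the current sequence $\sigma$ by a uniformly random element of $C(\sigma)$. A given member $(x_1, \ldots, x_r)$ is obtained with probability
$$
\prod_{s=1}^r |C(x_1, \ldots, x_{s-1})|^{-1} \geq (r/q)^r,
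$$
by disjointness and the AM--GM inequality. These probabilities add up to $1$.
\end{proof}

The next lemma reduces our upper bounds to estimates at a single vertex.

\begin{lemma} \label{lem:reduce}
Let $K>0$. Suppose that
$$
D(G,v) \leq K \delta (m-\delta)^{t-1}
$$
for every graph $G$ with minimum degree $\delta \geq 1$ and every vertex $v$ of degree $\delta$, where $m$ is the number of edges of $G$. Then $\rho(P_{2t},m) \leq K m^t/t$ for every $m \geq 0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Given a graph $G$ with $m \geq 1$ edges, discard its isolated vertices and let $v$ be a vertex of minimum degree $\delta$. Then
$$
D(G) = D(G-v) + D(G,v) \leq \frac{K}{t} \left( (m-\delta)^t + t \delta (m-\delta)^{t-1} \right) \leq \frac{K m^t}{t},
$$
where the last step follows from the binomial theorem.
\end{proof}

We end this section with the lower bound. As in~\cite{CCLY}, the sizes of the classes are chosen so that the edges outside a prescribed matching contribute a negligible amount to the blow-up.

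\begin{lemma} \label{lem:lower}
For every $t \geq 2$ we have $\rho(P_{2t},m) \geq (4/3-o(1))(m/t)^t$.
\end{lemma}

\begin{proof}
Let $F$ consist of the cycle $a_1 b_1 a_2 b_2 \cdots a_t b_t c$ and a pendant edge $cd$. Put $w_1 = w_t = 2/(3t)$ and $w_i = 1/t$ for $1<i<t$. For large $x$, replace $a_i$, $b_i$, $c$ and $d$ by independent sets of sizes
$$
\lfloor x^{1-i/(t+1)} \rfloor, \qquad \lfloor w_i x^{i/(t+1)} \rfloor, \qquad 1 \qquad \text{and} \qquad \lfloor 2x/(3t) \rfloor,
$$
respectively, and replace each edge of $F$ by a complete bipartite graph.

The edge $a_ib_i$ gives rise to $(w_i+o(1))x$ edges, and $cd$ gives rise to $(2/(3t)+o(1))x$ edges. Each of the remaining edges, namely $b_i a_{i+1}$, $ca_1$ and $cb_t$, gives rise to at most $x^{t/(t+1)}$ edges. The blow-up therefore has $(1+o(1))x$ edges.

The graph $F$ contains the three induced paths
$$
a_1 b_1 \cdots a_t b_t, \qquad d\, c\, a_1 b_1 \cdots a_{t-1} b_{t-1} \qquad \text{and} \qquad a_2 b_2 \cdots a_t b_t\, c\, d,
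$$
each on $2t$ vertices. Each of them gives $(4/9+o(1))(x/t)^t$ induced paths in the blow-up. Finally, choose $x = (1-o(1))m$ so that the blow-up has at most $m$ edges, and add isolated edges until it has exactly $m$.
\end{proof}

\section{Induced paths from a vertex of minimum degree} \label{sec:arms}

In this section and the next, $G=(V,E)$ is a graph with $m$ edges and minimum degree $\delta \geq 1$, and $v$ is a vertex of degree $\delta$. We write $m' = m - \delta$ for the number of edges of $G-v$.

Let $j \geq 1$. An \emph{arm of length $2j$} is a sequence $y = (y_1, \ldots, y_{2j})$ such that $v y_1 \cdots y_{2j}$ is an induced path. We put $y_0=v$. Given a set $W \subseteq V \setminus \{v\}$ and an arm $y$ whose terms lie in $W$, let $W_0 = W$ and, for $1 \leq i \leq 2j$, let
$$
L_i = W_{i-1} \cap N(y_{i-1}) \qquad \text{and} \qquad W_i = W_{i-1} \setminus N[y_{i-1}].
$$
For $1 \leq i \leq 2j-1$, let $E_i$ be the set of edges between $L_i$ and $W_i$. The sets $L_i$, $W_i$ and $E_i$ depend only on $W$ and $y_0, \ldots, y_{i-1}$. Since the path is induced, we have $y_i \in L_i$ and $y_iy_{i+1} \in E_i$. Thus $L_i$ contains all candidates for the next vertex, and $E_i$ contains all candidates for the next two vertices.

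Because $L_i \subseteq W_{i-1} \setminus W_i$, every edge of $E_i$ belongs to $G[W_{i-1}]$ but not to $G[W_i]$. This has two consequences.
\begin{enumerate}
\item[(A)] The sets $E_1, \ldots, E_{2j-1}$ are pairwise disjoint.
\item[(B)] No edge of $E_1 \cup \dots \cup E_{2j-1}$ has both ends in $L_{2j}$.
\end{enumerate}
Note also that $L_{2j} \subseteq W_1$, so every edge which meets $L_{2j}$ belongs to $G-v$.

An arm is determined by its edges $y_1y_2, y_3y_4, \ldots, y_{2j-1}y_{2j}$, so one could count arms using only the sets $E_i$ with $i$ odd. The following lemma brings in the other sets as well.

\begin{lemma} \label{lem:double}
Let $Y$ be a random arm of length $2j$ with terms in $W$, with an arbitrary distribution. Then
$$
2H(Y) \leq \E \log \left( \delta\, |L_{2j}| \prod_{i=1}^{2j-1} |E_i| \right).
$$
\end{lemma}

\begin{proof}
Let $h_i = H(Y_i \mid Y_1, \ldots, Y_{i-1})$. Then $h_1 \leq \log \delta$ and $h_{2j} \leq \E \log |L_{2j}|$. An edge of $E_i$ has exactly one end in $L_i$. Hence, given $Y_1, \ldots, Y_{i-1}$, the ordered pair $(Y_i, Y_{i+1})$ takes at most $|E_i|$ values, and so
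$$
h_i + h_{i+1} \leq \E \log |E_i| \qquad (1 \leq i \leq 2j-1).
$$
The lemma follows by adding these inequalities, since the chain rule gives
\[
2H(Y) = h_1 + h_{2j} + \sum_{i=1}^{2j-1} (h_i + h_{i+1}). \qedhere
\]
\end{proof}

We now use the minimality of $\delta$ to bound $\delta |L_{2j}|$ by a number of edges. For an arm $y$ of length $2j$, let $M(y)$ be the number of edges of $G-v$ which have an end in $N(y_0) \cup \dots \cup N(y_{2j-1})$.

\begin{lemma} \label{lem:arm}
Let $j \geq 1$ and let $Y$ be a random arm of length $2j$, with an arbitrary distribution. Then
$$
H(Y) \leq \E \log \left( \theta_j \left( \frac{M(Y)}{j} \right)^j \right).
$$
\end{lemma}

\begin{proof}
Take $W = V \setminus \{v\}$. Fix an arm $y$, and put $M = M(y)$ and $U = \sum_{i=1}^{2j-1} |E_i|$. All edges of $E_1, \ldots, E_{2j-1}$ are counted by $M$, and so are all edges which meet $L_{2j}$. By (A) we have $U \leq M$. By (B), at least $U$ of the $M$ edges have at most one end in $L_{2j}$. As every vertex has degree at least $\delta$, it follows that
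$$
\delta |L_{2j}| \leq \sum_{u \in L_{2j}} d(u) \leq U + 2(M-U) = 2M-U.
$$
The AM--GM inequality now gives
$$
\delta\, |L_{2j}| \prod_{i=1}^{2j-1} |E_i| \leq \frac{(2M-U)U^{2j-1}}{(2j-1)^{2j-1}} \leq \frac{M^{2j}}{(2j-1)^{2j-1}} = \theta_j^2 \left( \frac{M}{j} \right)^{2j},
$$
where the second inequality uses $(2M-U)U \leq M^2$ and $U \leq M$. It remains to apply Lemma~\ref{lem:double}.
\end{proof}

\section{Proof of the main results} \label{sec:main}

Consider an induced copy of $P_{2t}$ which contains $v$. It has an odd number of other vertices, so exactly one side of $v$ carries an even number of them (possibly none). The path can therefore be written in a unique way as
\begin{equation} \label{eq:path}
y_{2j} \cdots y_1\, v\, z_0 z_1 \cdots z_{2(t-1-j)}, \qquad 0 \leq j \leq t-1.
\end{equation}
Let $\Pp_j$ be the set of paths with a given value of $j$, and let $\Pp_t = \emptyset$. We estimate these sets two at a time.

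\begin{lemma} \label{lem:types}
For every $0 \leq j \leq t-1$ we have
$$
|\Pp_j| + |\Pp_{j+1}| \leq \theta_j\, \delta \left( \frac{m'}{t-1} \right)^{t-1}.
$$
\end{lemma}

\begin{proof}
Let $\Pp = \Pp_j \cup \Pp_{j+1}$ and $r = t-1-j$. We may assume that $\Pp \neq \emptyset$. Describe a path in $\Pp$ by the sequence $y=(y_1, \ldots, y_{2j})$, the vertex $z_0$ and a sequence of $r$ edges. For a path in $\Pp_j$ these edges are
$$
z_1z_2, \ z_3z_4, \ \ldots, \ z_{2r-1}z_{2r}.
$$
For a path in $\Pp_{j+1}$, which can exist only if $r \geq 1$, they are
$$
z_1z_2, \ z_3z_4, \ \ldots, \ z_{2r-3}z_{2r-2}, \ y_{2j+1}y_{2j+2}.
$$
The description determines the vertex set of the path, and hence the path. If $j=0$, then $y$ is empty and we put $M(y)=0$.

\begin{claim} \label{cl:complete}
At most $((m'-M(y))/r)^r$ paths in $\Pp$ have prescribed values of $y$ and $z_0$.
\end{claim}

\begin{proof}
This is clear if $r=0$. Otherwise, let $\Ss$ be the family of edge sequences of these paths. Since the paths are induced, every edge in such a sequence belongs to $G-v$ and has no end adjacent to any $y_i$ with $0 \leq i \leq 2j-1$. There are $m'-M(y)$ edges with this property.

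We check the hypothesis of Lemma~\ref{lem:excl}. Fix $(e_1, \ldots, e_r) \in \Ss$ and $1 \leq s < s' \leq r$. The vertex $z_{2s-2}$ is determined by $z_0$ and $e_1, \ldots, e_{s-1}$. Since $s<r$, every edge in $C(e_1, \ldots, e_{s-1})$ plays the role of $z_{2s-1}z_{2s}$ in some path, and so has an end adjacent to $z_{2s-2}$.

On the other hand, an edge in $C(e_1, \ldots, e_{s'-1})$ plays the role of $z_{2s'-1}z_{2s'}$ or of $y_{2j+1}y_{2j+2}$ in a path with the same vertex $z_{2s-2}$. As that path is induced, the edge has no end adjacent to $z_{2s-2}$. The two sets are therefore disjoint, and Lemma~\ref{lem:excl} applies.
\end{proof}

There are at most $\delta$ choices for $z_0$, so Claim~\ref{cl:complete} proves the lemma for $j=0$. Suppose that $j \geq 1$. Choose $P \in \Pp$ uniformly at random, and let $Y$ be the arm of length $2j$ in its description. By Lemma~\ref{lem:arm} and Claim~\ref{cl:complete},
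\begin{align*}
\log |\Pp| = H(Y) + H(P \mid Y)
&\leq \E \log \left( \theta_j \left( \frac{M(Y)}{j} \right)^j \cdot \delta \left( \frac{m'-M(Y)}{r} \right)^r \right) \\
&\leq \log \left( \theta_j\, \delta \left( \frac{m'}{t-1} \right)^{t-1} \right),
\end{align*}
where the last step is~\eqref{eq:amgm}.
\end{proof}

We will need the following numerical estimates, which are verified in the appendix.

\begin{claim} \label{cl:numbers}
\emph{(i)} For every $t \geq 2$ we have $S_t < 2.2$. Moreover, $S_4<1.77$.

\emph{(ii)} For every $0 \leq x \leq 1$ we have $x(1-x) + \sqrt{x^3/27} \leq 0.33$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing Lemma~\ref{lem:types} over the even values of $j$ gives
$$
D(G,v) = \sum_{j=0}^{t-1} |\Pp_j| \leq \frac{S_t}{(t-1)^{t-1}} \cdot \delta (m-\delta)^{t-1}.
$$
By Lemma~\ref{lem:reduce} and Claim~\ref{cl:numbers}(i),
$$
\rho(P_{2t},m) \leq \frac{S_t}{t} \cdot \frac{m^t}{(t-1)^{t-1}} = S_t \left(1+\frac{1}{t-1}\right)^{t-1} \left(\frac{m}{t}\right)^t < 2.2\, e \left(\frac{m}{t}\right)^t < 6 \left(\frac{m}{t}\right)^t.
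$$
The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

For paths on six vertices it is better to choose $z_0$ before the arm.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $t=3$. Fix $a \in N(v)$ and consider the paths~\eqref{eq:path} with $z_0=a$. Let $W = V \setminus N[a]$ and let $q$ be the number of edges of $G[W]$. Since $v \notin W$, we have $q \leq m'$.

Such a path in $\Pp_0 \cup \Pp_1$ is determined by two edges of $G-v$. The first is $z_1z_2$, which does not belong to $G[W]$. The second is $z_3z_4$ or $y_1y_2$, which does. Hence there are at most $(m'-q)q$ of these paths.

Such a path in $\Pp_2$ is determined by an arm of length $4$ with terms in $W$. Fix one of these arms, define $L_4$ and $E_1,E_2,E_3$ with respect to $W$, and put $U = |E_1|+|E_2|+|E_3|$. By (A) we have $U \leq q$, and by (B) at most $q-U$ edges have both ends in $L_4$. Consequently
$$
\delta |L_4| \leq \sum_{u \in L_4} d(u) \leq m'+q-U.
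$$
The inequality $(m'-U)(q-U) \geq 0$ is equivalent to $(m'+q-U)U \leq m'q$. Thus
$$
\delta\, |L_4|\, |E_1|\, |E_2|\, |E_3| \leq (m'+q-U) \frac{U^3}{27} \leq \frac{m' q^3}{27}.
$$
Applying Lemma~\ref{lem:double} to a uniformly random arm of length $4$ in $W$ (if there is one), we find that there are at most $\sqrt{m'q^3/27}$ such arms.

By Claim~\ref{cl:numbers}(ii), the total number of paths with $z_0=a$ is at most
$$
(m'-q)q + \sqrt{m'q^3/27} \leq 0.33 (m')^2.
$$
Summing over $a$ gives $D(G,v) \leq 0.33\, \delta (m-\delta)^2$, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Claim~\ref{cl:numbers}]
(i) We have $\theta_2 = 4/3^{3/2} < 0.77$, so $S_4 = 1+\theta_2<1.77$. Also $\theta_4 = 256/7^{7/2} < 0.283$. For $j \geq 6$,
$$
\theta_j = \frac{\sqrt{2j-1}}{2^j} \left(1+\frac{1}{2j-1}\right)^j \leq e^{6/11}\, \frac{\sqrt{2j-1}}{2^j}.
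$$
The last expression is less than $0.09$ when $j=6$. Increasing $j$ by $2$ multiplies it by at most $\frac14\sqrt{15/11} < 0.3$. Hence
$$
S_t < 1 + 0.77 + 0.283 + \frac{0.09}{1-0.3} < 2.2.
$$

(ii) The AM--GM inequality gives $x^{3/2} \leq \frac25 x + \frac58 x^2$, and we have $1/\sqrt{27} < 0.193$. Therefore
\[
x(1-x) + \sqrt{x^3/27} \leq 1.0772\, x - 0.8793\, x^2 \leq \frac{1.0772^2}{4 \cdot 0.8793} < 0.33. \qedhere
\]
\end{proof}

\end{document}
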